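\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{var}[thm]{Variant}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
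\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[An optimal vanishing theorem for Hodge ideals]{An optimal vanishing theorem for Hodge ideals of $\mathbb{Q}$-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vanishing theorem of Musta\c t\u a--Popa and Chen for the $k$-th Hodge ideal of a $\Q$-divisor $D$ applies to $(k-1)$-log-canonical pairs, and for $H^1$ it needs a further hypothesis of Nakano type. We prove a vanishing theorem which needs neither, on every smooth projective variety $X$. Let $n=\dim X$, let $Z$ be the support of $D$, and let $N$ be a nef $\Q$-divisor such that $T_X\langle N\rangle$ is nef. Then $\omega_X\otimes\cL(kZ)\otimes I_k(D)$ has no higher cohomology when $\cL-D-kN-c_1(T_X\langle N\rangle)$ is ample. For every $k\geq 1$, neither the coefficient $k$ nor the coefficient $1$ of the Chern class can be replaced by a smaller constant.
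\end{abstract}
\maketitle

\section{introduction}

Let $X$ be a smooth complex variety of dimension $n$, and let $D$ be an effective $\Q$-divisor on $X$ with support $Z$. On an open set where $D=\alpha\cdot\dv(h)$, Saito's theory \cite{Sai90} puts a Hodge filtration on the $\sD_X$-module $\sO_X(*Z)h^{-\alpha}$. The Hodge ideals of Musta\c t\u a and Popa (\cite{MP19a}, \cite{MP19b}) are given by
$$F_k\big(\sO_X(*Z)h^{-\alpha}\big)=I_k(D)\otimes\sO_X(kZ)h^{-\alpha}.$$
The first one, $I_0(D)$, is the multiplier ideal $\cJ((1-\varepsilon)D)$. When $X$ is projective, Nadel's theorem therefore leads one to ask for which line bundles $\cL$ and which $i>0$ we have
\begin{equation}\label{goal}
H^i\big(X,\omega_X\otimes\cL(kZ)\otimes I_k(D)\big)=0.
\end{equation}

For arbitrary $X$, the known answer is Chen's theorem \cite[Theorem 1.1]{Che20}, which extends \cite[Theorem F]{MP19a} and \cite[Theorem 12.1]{MP19b}. It gives (\ref{goal}) for $i\geq2$ if $\cL-D$ is ample and, for $0\leq p\leq k-1$,
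\begin{itemize}
\item[(a)] $I_p(D)=\sO_X(Z-\lceil D\rceil)$, that is, $(X,D)$ is reduced $(k-1)$-log-canonical;
\item[(b)] $\cL((p+1)Z-\lceil D\rceil)$ is ample.
\end{itemize}
For $i=1$ it also requires
\begin{itemize}
\item[(c)] $H^{k-p}\big(X,\Omega_X^{n-k+p}\otimes\cL((p+1)Z-\lceil D\rceil)\big)=0$.
\end{itemize}
Because of (a), this theorem says nothing beyond the first nontrivial Hodge ideal. For reduced divisors, \cite[\S24]{MP19a} uses a nef twist of the tangent bundle to replace (c) by a numerical condition, but keeps (a).

Condition (a) has been removed on special varieties: projective spaces and abelian varieties (\cite{MP19a}, \cite{MP19b}, \cite{Che20}), toric varieties (Dutta \cite{Dut20}), and smooth hypersurfaces when $Z$ has isolated singularities (Vo \cite{Vo23}). On homogeneous varieties, Davis and Yang \cite[\S1.2]{DY25} prove (\ref{goal}) when $\cL-D+\frac12K_X$ is semiample; see \cite{DV23} and \cite{DMB25} for Hodge modules on flag varieties.

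In this paper we remove (a), (b) and (c) on every smooth projective variety, and we determine the positivity which has to take their place. Call a $\Q$-divisor $N$ \emph{admissible} if both $N$ and the $\Q$-twisted bundle $T_X\langle N\rangle$ are nef. Such divisors always exist. One may take $N=0$ if $T_X$ is nef, and $N=K_X+nH$ for any very ample $H$ if $X\neq\PP^n$ (Remark \ref{veryample}). Our main result is the following.

\begin{thm}[=Theorem \ref{van}]\label{thm1}
Let $X$ be a smooth complex projective variety of dimension $n$, let $N$ be admissible, and let $D$ be any effective $\Q$-divisor on $X$, with support $Z$. Let $k\geq0$, let $\cL$ be a line bundle, and put
$$A=K_X+\cL-D-(n+k)N.$$
Then
$$H^i\big(X,\omega_X\otimes\cL(kZ)\otimes I_k(D)\big)=0\quad\text{for all }i>0$$
in each of the following cases:

(1) $A$ is ample;

(2) $A$ is nef, and $Z$ contains the support of an ample effective divisor;

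(3) $A$ is nef and big, and $I_0(D)=\cJ(D)$.
\end{thm}

The class $\Delta_N=c_1(T_X\langle N\rangle)=nN-K_X$ is nef, and
$$A=\cL-D-kN-\Delta_N.$$
Both correction terms are as small as they can be.

\begin{thm}[=Theorem \ref{sharp}]\label{thm2}
Fix $k\geq1$ and $a,b\in\Q$. The implication
$$\cL-D-aN-b\Delta_N\text{ is ample}\quad\Longrightarrow\quad(\ref{goal})\text{ holds for all }i>0$$
is true for all smooth projective $X$, all admissible $N$, and all $D$ and $\cL$, if and only if
$$a\geq k\quad\text{and}\quad b\geq1.$$
If $a<k$, it fails in every dimension $n\geq2$.
\end{thm}

In particular, the number $n+k$ in Theorem \ref{thm1} is optimal for each $n\geq2$ and $k\geq1$. The theorem of Davis and Yang corresponds to $N=0$ and $b=\frac12$, so on homogeneous varieties their bound is better than ours. Theorem \ref{thm2} shows that the factor $\frac12$ does not extend to general varieties. Our examples for $b<1$ have dimension depending on $a$ and $b$, and we do not determine the best $b$ in a fixed dimension.

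If one prefers to keep the positivity assumptions of \cite{Che20}, condition (a) can still be relaxed. The next statement reduces to Chen's vanishing for $i\geq2$ when $W$ is empty, and gives the same conclusion when $W$ is finite.

\begin{thm}[=Theorem \ref{locus}]\label{thm3}
Let $X$ be smooth and projective, and let $W\subseteq X$ be the closed set on which (a) fails. Assume (b), and assume that $\cL-D$ is ample, or that it is nef and $Z$ contains the support of an ample effective divisor. Then (\ref{goal}) holds for all $i\geq\max\{2,\dim W+2\}$.
\end{thm}

We now describe the proof of Theorem \ref{thm1}. Chen \cite[Theorem 1.2]{Che20} proves a vanishing theorem for the Spencer complexes built from the graded pieces $\cM_k(D)$ of the Hodge filtration. The difficulty is to isolate a single term of such a complex. We apply his theorem on $\PP(T_X)$ instead of $X$, and we use the tautological $1$-form to join the Spencer complexes there into one complex. Its direct image on $X$ turns out to contain $\cM_k(D)$ as a \emph{direct summand} (Proposition \ref{key}). Passing to a projective bundle at the price of one determinant is the device of Griffiths' vanishing theorem \cite{Gri69}, and Koszul complexes of a tautological $1$-form were used for Hodge modules by Popa and Schnell \cite{PS13}. The argument gives the following more flexible statement, which also covers projective spaces, abelian varieties and toric varieties (Remark \ref{toric}).

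\begin{thm}[=Theorem \ref{general}]\label{thm4}
Let $X$ be smooth and projective, and suppose there is an exact sequence
\begin{equation}\label{euler}
0\rightarrow\sO_X^{\oplus\rho}\rightarrow\cE_1\oplus\cdots\oplus\cE_s\rightarrow T_X\rightarrow0
\end{equation}
with $\rho\geq0$ and $\cE_j$ locally free of rank $r_j\geq1$. Let $\xi_1,\dots,\xi_s$ be the tautological classes on $\pi\colon\PP(\cE_1)\times_X\cdots\times_X\PP(\cE_s)\rightarrow X$. If
$$\sum_j(r_j+a_j)\xi_j+\pi^*(K_X+\cL-D)$$
is ample for all integers $a_j\geq0$ with $\sum a_j\leq k$, then (\ref{goal}) holds for all $i>0$.
\end{thm}

Section 2 collects the facts about Hodge ideals that we use. In Section 3 we construct the complex on the projective bundle and prove Theorem \ref{thm4}. Section 4 contains the proofs of Theorems \ref{thm1} and \ref{thm3}, a version for all mixed Hodge modules, and an application to isolated singularities. Theorem \ref{thm2} is proved in Section 5.

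We use the following notation.

(1) Unmarked tensor products are over the structure sheaf. Line bundles are written additively in numerical conditions.

(2) $\PP(\cE)$ is the bundle of rank one quotients of $\cE$. The twisted bundle $\cE\langle N\rangle$ is nef if the sum of the tautological class and the pull-back of $N$ is nef on $\PP(\cE)$. Quotients, extensions, symmetric powers and determinants of nef twisted bundles are nef \cite[\S6.2]{Laz04}.

(3) $S^j\cE$ is the $j$-th symmetric power and $\Sym\cE=\bigoplus_jS^j\cE$. For $a\in\mathbb{N}^s$ we put $|a|=\sum a_j$.

\section{Hodge ideals and their Spencer complexes}

Let $X$, $D$ and $Z$ be as in the introduction. Put
$$\cF_l(D)=\omega_X(lZ)\otimes I_l(D)\subseteq\omega_X(*Z),\qquad\cM_l(D)=\cF_l(D)/\cF_{l-1}(D).$$
These sheaves are zero for $l<0$.

Suppose locally that $D=\alpha\cdot\dv(h)$, and let $j\colon U=X\setminus Z\hookrightarrow X$. The rank one right $\sD_U$-module $h^{-\alpha}\omega_U$ is an eigensummand of the direct image of the constant Hodge module under a cyclic \'etale cover of $U$. Applying Saito's functor $j_*$ and taking the same summand gives the Hodge filtration on $h^{-\alpha}\omega_X(*Z)$ \cite[\S2]{MP19b}. We index it so that its $l$-th step is $h^{-\alpha}\cF_l(D)$.

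A vector field $\theta$ acts by
$$(h^{-\alpha}w)\cdot\theta=h^{-\alpha}\Big(w\cdot\theta+\alpha\frac{\theta(h)}{h}w\Big).$$
If $h$ is multiplied by a unit, the bracket changes by a regular multiple of $w$. Hence $\cM(D)=\bigoplus_l\cM_l(D)$ is a graded $\Sym T_X$-module on all of $X$.

\begin{defn}
Let $\cT$ be a vector bundle and $\cG$ a graded $\Sym\cT$-module. We write $\Kos_m(\cT,\cG)$ for the Koszul complex
$$\big[\cdots\rightarrow\cG_{m-2}\otimes\wedge^2\cT\rightarrow\cG_{m-1}\otimes\cT\rightarrow\cG_m\big],$$
with $\cG_m$ in degree $0$ and with differential
$$g\otimes v_1\wedge\cdots\wedge v_q\longmapsto\sum_i(-1)^{i-1}gv_i\otimes v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_q.$$
\end{defn}

The complex $\Kos_m(T_X,\cM(D))$ is the Spencer complex $\mathrm{Sp}_{m-n}(\cM_\bullet(D))$ of \cite{Che20}.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Che20}}]\label{chen}
Let $X$ be smooth and projective.

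(1) If $\cA$ is a line bundle with $\cA-D$ ample, then
$$\HH^i\big(X,\Kos_m(T_X,\cM(D))\otimes\cA\big)=0\quad\text{for all }i>0\text{ and all }m.$$

(2) Let $f\colon X'\rightarrow X$ be a log resolution of $(X,D)$ which is an isomorphism over $U$, and let $E$ be the support of $f^*D$. Then
$$\Kos_m(T_X,\cM(D))\simeq\mathbf{R}f_*\big(\Omega_{X'}^{n-m}(\log E)(-\lceil f^*D\rceil)\big)[m].$$
\end{thm}

\begin{rem}\label{perturb}
Let $H$ be an effective divisor supported in $Z$. For small rational $\varepsilon>0$, the right side of (2) is the same for $D$ and for $D-\varepsilon H$. As in \cite{Che20}, it follows that the conclusion of (1) holds whenever $\cA-D+\varepsilon H$ is ample for all small $\varepsilon>0$.
\end{rem}

Finally, let $\pi\colon P\rightarrow X$ be smooth and surjective. The cyclic cover and the functor $j_*$ commute with smooth pull-back. So the filtered left $\sD_P$-module attached to $\pi^*D$ is the pull-back of the one attached to $D$. Therefore $I_l(\pi^*D)=I_l(D)\cdot\sO_P$, and
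\begin{equation}\label{pullback}
\cM(\pi^*D)\simeq\omega_{P/X}\otimes\pi^*\cM(D)
\end{equation}
as graded $\Sym T_P$-modules, where $T_P$ acts on the right side through $T_P\rightarrow\pi^*T_X$.

\section{A complex on the projective bundle}

In this section $X$ is smooth and projective, and we fix an exact sequence (\ref{euler}). For Theorem \ref{thm1} only the case $s=1$, $\rho=0$, $\cE_1=T_X$ is needed. Put $\cE=\bigoplus_j\cE_j$, $r=(r_1,\dots,r_s)$ and
$$\pi\colon P=\PP(\cE_1)\times_X\cdots\times_X\PP(\cE_s)\longrightarrow X.$$
For $a\in\mathbb{Z}^s$, let $\sO_P(a)$ be the tautological line bundle of class $\sum a_j\xi_j$. Since $\det\cE\simeq\omega_X^{-1}$, we have
\begin{equation}\label{relcan}
\omega_{P/X}^{-1}\simeq\sO_P(r)\otimes\pi^*\omega_X.
\end{equation}

\begin{prop}\label{key}
Let $\cG=\bigoplus_{l\geq0}\cG_l$ be a graded $\Sym T_X$-module with coherent pieces, and let $k\geq0$. Suppose that
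$$\HH^i\big(P,\Kos_m(T_P,\pi^*\cG)\otimes\sO_P(a)\big)=0$$
for all $i>0$, all $m\geq0$ and all $a\in\mathbb{N}^s$ with $m+|a|\leq k$. Then $H^i(X,\cG_k)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Let $\cT$ be the fibre product of $T_P$ and $\pi^*\cE$ over $\pi^*T_X$. It is a vector bundle on $P$, and it sits in exact sequences
\begin{align}
&0\rightarrow\sO_P^{\oplus\rho}\rightarrow\cT\rightarrow T_P\rightarrow0,\label{seq1}\\
&0\rightarrow T_{P/X}\rightarrow\cT\rightarrow\pi^*\cE\rightarrow0.\label{seq2}
\end{align}
Consider the algebra $\cS=\bigoplus_{a\in\mathbb{N}^s}\sO_P(a)$, graded by $|a|$. The tautological quotients give a map $\tau\colon\pi^*\cE\rightarrow\cS_1$, which induces an isomorphism $\Sym\cE\simeq\pi_*\cS$.

Give $\cH=\pi^*\cG\otimes\cS$ the total grading, and let a local section $v$ of $\pi^*\cE$ act on it by
\begin{equation}\label{action}
(g\otimes u)\cdot v=gv\otimes u-g\otimes u\,\tau(v).
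\end{equation}
Here $v$ acts on $\pi^*\cG$ through $\pi^*T_X$. These operators are $\sO_P$-linear, have degree one, and commute with each other. Thus $\cH$ is a graded module over $\Sym\pi^*\cE$, and hence over $\Sym\cT$. Define
$$C^\bullet=\Kos_k(\cT,\cH).$$

\emph{Step 1: $\HH^i(P,C^\bullet)=0$ for $i>0$.}
The submodules $\pi^*\cG\otimes\cS_{\geq j}$ of $\cH$ give a finite filtration of $C^\bullet$. The second term of (\ref{action}) vanishes on the graded quotients, so these are direct sums of the complexes
$$\Kos_{k-|a|}(\cT,\pi^*\cG)\otimes\sO_P(a),\qquad|a|\leq k.$$
The subbundle $\sO_P^{\oplus\rho}$ of $\cT$ acts by zero on $\pi^*\cG$. Hence the filtration of $\wedge^\bullet\cT$ defined by (\ref{seq1}) filters each of these complexes by subcomplexes. The quotients are direct sums of copies of
$$\Kos_{k-|a|-b}(T_P,\pi^*\cG)[b]\otimes\sO_P(a),\qquad b\geq0.$$
Such a complex is zero if $k-|a|-b<0$. Otherwise it has no hypercohomology in positive degrees, by hypothesis.

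\emph{Step 2: $\mathbf{R}\pi_*C^\bullet\simeq\pi_*C^\bullet$.}
Each term of $C^\bullet$ is a direct sum of sheaves $\pi^*\cG_l\otimes\mathcal{W}$, where $\mathcal{W}=\wedge^q\cT\otimes\sO_P(a)$ and $a\in\mathbb{N}^s$. Let $\Pi$ be a fibre of $\pi$; it is a product of projective spaces. By (\ref{seq2}), $\mathcal{W}|_\Pi$ is an iterated extension of bundles of the form
$$\wedge^bT_\Pi\otimes\sO_\Pi(a)\simeq\Omega_\Pi^{\dim\Pi-b}\otimes\sO_\Pi(r+a).$$
These have no higher cohomology, by Bott vanishing. So $\mathbf{R}\pi_*\mathcal{W}$ is a vector bundle in degree $0$. As $\pi$ is flat, the projection formula gives $\mathbf{R}\pi_*(\pi^*\cG_l\otimes\mathcal{W})\simeq\cG_l\otimes\pi_*\mathcal{W}$. Thus all terms of $C^\bullet$ are $\pi_*$-acyclic.

\emph{Step 3: $\cG_k$ is a direct summand of $\pi_*C^\bullet$.}
The map $\cT\rightarrow\pi^*\cE$ induces a morphism of complexes
\begin{equation}\label{compare}
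\pi_*C^\bullet\longrightarrow\pi_*\Kos_k(\pi^*\cE,\cH)=\Kos_k(\cE,\cG\otimes\Sym\cE).
\end{equation}
In degree $0$ it is the identity of $\bigoplus_j\cG_{k-j}\otimes S^j\cE$. Consider the multiplication map
$$\mu\colon\bigoplus_j\cG_{k-j}\otimes S^j\cE\longrightarrow\cG_k,\qquad g\otimes u\longmapsto gu.$$
In the target of (\ref{compare}), the boundaries in degree $0$ are generated by the sections $gv\otimes u-g\otimes uv$, and $\mu$ kills them. So $\mu$ defines a morphism of complexes $\pi_*C^\bullet\rightarrow\cG_k$. Since $\pi_*C^\bullet$ vanishes in positive degrees, $g\mapsto g\otimes1$ defines a morphism of complexes $\cG_k\rightarrow\pi_*C^\bullet$. Its composite with $\mu$ is the identity of $\cG_k$.

By Steps 2 and 3, $H^i(X,\cG_k)$ is a direct summand of $\HH^i(P,C^\bullet)$. Step 1 finishes the proof.
\end{proof}

For a line bundle $\cL$ on $X$ and $a\in\mathbb{N}^s$, put
$$\cA_a=\sO_P(r+a)\otimes\pi^*(\omega_X\otimes\cL).$$

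\begin{cor}\label{criterion}
Suppose that
\begin{equation}\label{need}
\HH^i\big(P,\Kos_m(T_P,\cM(\pi^*D))\otimes\cA_a\big)=0\quad\text{for all }i>0
\end{equation}
whenever $m\geq0$, $a\in\mathbb{N}^s$ and $m+|a|\leq k$. Then $H^i(X,\cF_k(D)\otimes\cL)=0$ for all $i>0$.
\end{cor}

\begin{proof}
Take $\cG=\cM(D)\otimes\cL$. By (\ref{pullback}) and (\ref{relcan}), the complex in (\ref{need}) is $\Kos_m(T_P,\pi^*\cG)\otimes\sO_P(a)$. Proposition \ref{key}, applied with each $l\leq k$ in place of $k$, shows that $\cM_l(D)\otimes\cL$ has no higher cohomology. The sheaf $\cF_k(D)\otimes\cL$ is an iterated extension of these sheaves.
\end{proof}

\begin{thm}[=Theorem \ref{thm4}]\label{general}
If $\sum_j(r_j+a_j)\xi_j+\pi^*(K_X+\cL-D)$ is ample for all $a\in\mathbb{N}^s$ with $|a|\leq k$, then (\ref{goal}) holds for all $i>0$.
\end{thm}

\begin{proof}
The class in the statement is $\cA_a-\pi^*D$. So Theorem \ref{chen}(1), applied to $(P,\pi^*D)$, gives (\ref{need}).
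\end{proof}

\begin{rem}[\textbf{Toric and abelian varieties}]\label{toric}
If all $\cE_j$ are line bundles, then $P=X$, and the hypothesis says that $\cL-D+\sum a_j\cE_j$ is ample for $|a|\leq k$. On $\PP^n$, with $\cE_j=\sO(1)$, and on an abelian variety, with $\cE_j=\sO_X$, this is just the ampleness of $\cL-D$. On a toric variety, the Euler sequence has $\cE_j=\sO_X(D_j)$ for the invariant prime divisors $D_j$, and we obtain a condition of the kind used in \cite{Dut20}.
\end{rem}

\section{Vanishing theorems for Hodge ideals of $\mathbb{Q}$-divisors}

We will use the following elementary fact. Let $\pi\colon P\rightarrow X$ be a surjective morphism of smooth projective varieties, and let $\eta$ be a nef and $\pi$-ample class. If $B$ is ample on $X$, then $\eta+\pi^*B$ is ample, because $\varepsilon\eta+\pi^*B$ is ample for small $\varepsilon>0$. Consequently, if $B$ is nef and big, then so is $\eta+\pi^*B$.

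For the nef and big case we also need a lemma. It is an algebraic version of an observation of Demailly \cite{Dem92}.

\begin{lem}\label{big}
If $N$ is admissible and $A$ is a nef and big $\Q$-divisor, then $A+N$ is ample.
\end{lem}

\begin{proof}
Write $A\equiv A'+\frac1qG$, with $A'$ ample, $q>0$ and $G$ an effective integral divisor. Let $\nu\colon C\rightarrow X$ be the normalization of an irreducible curve, and let $m\geq0$ be the multiplicity of $G$ at a general point of that curve. Along the curve, the jets of order less than $m$ of the equation of $G$ vanish. Its $m$-jet is therefore a nonzero section of $\nu^*(S^m\Omega_X^1\otimes\sO_X(G))$, that is, a nonzero map $\nu^*S^mT_X\rightarrow\nu^*\sO_X(G)$. Since $S^mT_X\langle mN\rangle$ is nef, we get $(G+mN)\cdot C\geq0$.

The multiplicities of $G$ are bounded and $N$ is nef. Hence $G+tN$ is nef for $t\gg0$, and so $A+tN$ is ample for $t\gg0$. Then $A+N=(1-\frac1t)A+\frac1t(A+tN)$ is ample.
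\end{proof}

\begin{thm}[=Theorem \ref{thm1}]\label{van}
Let $X$ be smooth and projective of dimension $n$, let $N$ be admissible, and let $D$ be an effective $\Q$-divisor with support $Z$. Let $k\geq0$, let $\cL$ be a line bundle, and put $A=K_X+\cL-D-(n+k)N$. Then (\ref{goal}) holds for all $i>0$ in each of the following cases:

(1) $A$ is ample;

(2) $A$ is nef, and $Z$ contains the support of an ample effective divisor;

(3) $A$ is nef and big, and $I_0(D)=\cJ(D)$.
\end{thm}

\begin{proof}
We apply Corollary \ref{criterion} to $P=\PP(T_X)$, with tautological class $\xi$. The class $\xi+\pi^*N$ is nef and $\pi$-ample, and for $0\leq a\leq k$ we have
\begin{equation}\label{class}
\cA_a-\pi^*D=(n+a)(\xi+\pi^*N)+\pi^*\big(A+(k-a)N\big).
\end{equation}

(1) The class (\ref{class}) is ample, so (\ref{need}) follows from Theorem \ref{chen}(1).

(2) Let $H$ be an ample effective divisor supported in $Z$. Then $\cA_a-\pi^*D+\varepsilon\pi^*H$ is ample for every $\varepsilon>0$. So (\ref{need}) follows from Remark \ref{perturb} on $P$.

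(3) If $a<k$, then $A+(k-a)N$ is ample by Lemma \ref{big}, and we conclude as in (1). If $a=k$, only $m=0$ has to be considered. Both $I_0$ and multiplier ideals commute with smooth pull-back, so the complex in (\ref{need}) is the single sheaf
$$\omega_P\otimes\cA_k\otimes I_0(\pi^*D)=\omega_P\otimes\cA_k\otimes\cJ(\pi^*D).$$
By (\ref{class}), the class $\cA_k-\pi^*D$ is nef and big. Nadel vanishing \cite[Theorem 9.4.8]{Laz04} gives (\ref{need}).
\end{proof}

\begin{rem}[\textbf{An explicit choice of $N$}]\label{veryample}
Let $H$ be very ample, embedding $X$ in $\PP^d$. The bundle $T_X\otimes\omega_X(nH)\simeq\Omega_X^{n-1}(nH)$ is a quotient of the globally generated bundle $\Omega_{\PP^d}^{n-1}(n)$, so it is nef. Moreover $K_X+nH$ is nef unless $(X,H)=(\PP^n,\sO(1))$ \cite[Theorem 1]{Fuj87}. Apart from that case, $N=K_X+nH$ is admissible.
\end{rem}

\begin{var}[\textbf{Mixed Hodge modules}]
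Let $X$ and $N$ be as in Theorem \ref{van}. Let $(\mathcal{N},F)$ be the filtered left $\sD_X$-module of an algebraic mixed Hodge module, indexed so that $F_{-1}\mathcal{N}=0$. If $\cB$ is a line bundle with $\cB-(n+k)N$ ample, then
$$H^i(X,F_k\mathcal{N}\otimes\cB)=0\quad\text{for all }i>0.$$
In particular, if $T_X$ is nef, this holds for all $k$ and all ample $\cB$.
\end{var}

\begin{proof}
Take $P=\PP(T_X)$ and $\cG=\Gr^F\mathcal{N}\otimes\cB$. Up to a shift of the filtration, $\pi^*\mathcal{N}$ underlies a mixed Hodge module on $P$. By (\ref{relcan}), $\omega_P\simeq\sO_P(-n)$. So $\Kos_m(T_P,\pi^*\cG)\otimes\sO_P(a)$ is a graded piece of the de Rham complex of $\pi^*\mathcal{N}$, tensored with $\sO_P(n+a)\otimes\pi^*\cB$. This line bundle is ample for $0\leq a\leq k$. By Saito's vanishing theorem \cite[\S2.g]{Sai90}, the complex has no hypercohomology in positive degrees. Now apply Proposition \ref{key} to $\cG_0,\dots,\cG_k$.
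\end{proof}

The argument of \cite[\S27]{MP19a} for isolated singular points of hypersurfaces in $\PP^n$ now works on any variety.

\begin{cor}
Let $X$ be as in Theorem \ref{van}, let $N$ be an admissible integral divisor, and let $Z$ be a reduced ample divisor. Let $m\geq2$ and $k=\lfloor n/m\rfloor$. Then the isolated singular points of $Z$ of multiplicity at least $m$ impose independent conditions on $|(k+1)Z+(n+k)N|$.
\end{cor}

\begin{proof}
By \cite[Theorem E]{MP19a}, the ideal $I_k(Z)$ is nontrivial at these points, since $(k+1)m>n$. It is trivial where $Z$ is smooth, so they are isolated points of the scheme it defines. Theorem \ref{van}(2), with $D=Z$ and $A=0$, gives $H^1\big(X,\sO_X((k+1)Z+(n+k)N)\otimes I_k(Z)\big)=0$, and the assertion follows.
\end{proof}

We next use partial information on the singularities. Put
$$\cP_l=\omega_X\big((l+1)Z-\lceil D\rceil\big)\ \text{ for }l\geq0,\qquad\cP_l=0\ \text{ for }l<0.$$
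We have $\cF_l(D)=\cP_l$ away from the singular locus of $Z$ \cite[Theorem A(ii)]{MP19b}. This locus has codimension at least two in $X$, so $\cF_l(D)\subseteq\cP_l$. The action of vector fields in Section 2 takes $\cP_l$ to $\cP_{l+1}$. We obtain a morphism of graded $\Sym T_X$-modules $\cM(D)\rightarrow\Gr\cP$.

Suppose that $\cL((p+1)Z-\lceil D\rceil)$ is ample for $0\leq p\leq l$. Since $\omega_X\otimes\wedge^jT_X\simeq\Omega_X^{n-j}$, Akizuki--Nakano vanishing applied to $\cP_l$ and $\cP_{l-1}$ gives
\begin{equation}\label{nakano}
H^q\big(X,\Gr_l\cP\otimes\wedge^jT_X\otimes\cL\big)=0\quad\text{for }q>j.
\end{equation}

\begin{thm}[=Theorem \ref{thm3}]\label{locus}
Let $W$ be the union of the supports of $\cP_p/\cF_p(D)$ for $0\leq p\leq k-1$, and suppose that $\cL((p+1)Z-\lceil D\rceil)$ is ample for these $p$. Suppose that $\cL-D$ is ample, or that it is nef and $Z$ contains the support of an ample effective divisor. Then (\ref{goal}) holds for $i\geq\max\{2,\dim W+2\}$.
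\end{thm}

\begin{proof}
Fix such an $i$. When $k$ decreases, the hypotheses persist and $W$ does not grow. So it is enough to prove $H^i(X,\cM_k(D)\otimes\cL)=0$.

For a graded $\Sym T_X$-module $\cG$, let $R(\cG)$ be the quotient of $\Kos_k(T_X,\cG)\otimes\cL$ by its term in degree $0$. It lies in degrees $\leq-1$ and involves only the $\cG_l$ with $l<k$. By Theorem \ref{chen} and Remark \ref{perturb}, the connecting map
$$\HH^{i-1}\big(X,R(\cM(D))\big)\longrightarrow H^i\big(X,\cM_k(D)\otimes\cL\big)$$
is surjective. Let $Q$ be the cone of $R(\cM(D))\rightarrow R(\Gr\cP)$, and consider the exact sequence
$$\HH^{i-2}(X,Q)\longrightarrow\HH^{i-1}\big(X,R(\cM(D))\big)\longrightarrow\HH^{i-1}\big(X,R(\Gr\cP)\big).$$
The last group vanishes by (\ref{nakano}), because $i\geq2$. The cohomology sheaves of $Q$ lie in degrees $\leq-1$ and are supported on $W$. So the first group vanishes, because $i-2\geq\dim W$.
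\end{proof}

Each level of log canonicity also saves one copy of $N$ in the condition on $\cL-D$.

\begin{var}
Let $X$, $N$ and $D$ be as in Theorem \ref{van}, and suppose that $(X,D)$ is reduced $(p-1)$-log-canonical for some $0\leq p\leq k$. Then (\ref{goal}) holds for all $i>0$ provided that $K_X+\cL-D-(n+k-p)N$ is ample, and that
$$K_X+\cL+(q+1)Z-\lceil D\rceil-(n+k-q)N\quad\text{is ample for }0\leq q<p.$$
\end{var}

\begin{proof}
We check (\ref{need}) on $P=\PP(T_X)$. For $a\leq k-p$, the class $\cA_a-\pi^*D$ is ample and Theorem \ref{chen}(1) applies. For $a>k-p$ we have $m<p$. So in (\ref{need}) we may replace $\cM(\pi^*D)$ by the module $\Gr\cP$ of the pair $(P,\pi^*D)$. If $0\leq q\leq m$, then $a\leq k-q$, and hence $\cA_a+\pi^*((q+1)Z-\lceil D\rceil)$ is ample. Now (\ref{need}) follows from (\ref{nakano}) on $P$.
\end{proof}

\section{Optimality}

All our examples come from one construction. Let $Y$ be a smooth projective variety, $\cV$ a globally generated bundle of rank $c\geq1$ on $Y$, and $\cB$ a line bundle on $Y$. Put
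$$p\colon X=\PP(\sO_Y\oplus\cV)\longrightarrow Y.$$
The tautological class $\zeta$ is nef and $p$-ample, and
\begin{equation}\label{KX}
K_X=-(c+1)\zeta+p^*(K_Y+\det\cV).
\end{equation}
The bundle $T_{X/Y}$ is a quotient of $p^*(\sO_Y\oplus\cV^*)\otimes\sO_X(1)$. Therefore
\begin{equation}\label{adm}
p^*N_Y\text{ is admissible if }N_Y\text{ is admissible and }\cV^*\langle N_Y\rangle\text{ is nef.}
\end{equation}

Let $Z_\infty\in|\zeta|$ be the divisor of the section $1$ of $\sO_Y$. Its complement $X^\circ$ is the vector bundle $\mathbf{Spec}\,\Sym\cV$, and we let $\iota\colon Y\hookrightarrow X^\circ$ be the zero section. Choose $z_1,\dots,z_c\in H^0(Y,\cV)$ and a nonzero reduced divisor $\Gamma\subset Y$ such that the $z_i$ form a basis of $\cV$ on $Y\setminus\Gamma$. We regard $z_i$ as a fibrewise linear function on $X^\circ$, and we let $Z_i\in|\zeta|$ be the corresponding divisor on $X$.

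Let $\varepsilon=1/\ell$, with $\ell$ an integer so large that $(Y,\varepsilon\Gamma)$ is klt. For an integer $t\geq1$, define
$$D=\sum_{i=1}^cZ_i+\varepsilon p^*\Gamma,\qquad\cL=\sO_X\Big(\sum_{i=1}^cZ_i+tZ_\infty\Big)\otimes p^*\cB.$$
Then
\begin{equation}\label{LD}
\cL-D\equiv t\zeta+p^*(\cB-\varepsilon\Gamma).
\end{equation}

\begin{lem}\label{summand}
For every $k\geq0$, the bundle $\omega_Y\otimes S^k\cV^*\otimes\cB$ is a direct summand of $p_*(\cF_k(D)\otimes\cL)$. Consequently there is an injection
$$H^1\big(Y,\omega_Y\otimes S^k\cV^*\otimes\cB\big)\hookrightarrow H^1\big(X,\omega_X\otimes\cL(kZ)\otimes I_k(D)\big).$$
\end{lem}

\begin{proof}
The second assertion follows from the first by the Leray spectral sequence. For the first we may take $\cB=\sO_Y$. Put
$$\cF'_l=\cF_l(D)\Big(\sum Z_i\Big)\subseteq\omega_X(*Z),$$
so that $\cF_k(D)\otimes\cL=\cF'_k(tZ_\infty)$. Let $\gamma$ be a local equation of $\Gamma$. Since $\sum Z_i$ is integral, the $\sD_X$-module attached to $D$ is locally identified with $\gamma^{-\varepsilon}\omega_X(*Z)$, and its Hodge filtration with $\gamma^{-\varepsilon}\cF'_\bullet$.

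\emph{Step 1: a section of the lowest piece.}
Consider the rational relative form
$$\eta=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_c}{z_c}.$$
We claim that $w\wedge\eta$ lies in $\cF'_0(Z_\infty)$ for every local section $w$ of $\omega_Y$.

Let $u_1,\dots,u_c$ be a local frame of $\cV$, and write $z_1\wedge\cdots\wedge z_c=J\,u_1\wedge\cdots\wedge u_c$ with $J\in\sO_Y$. The divisor of $\eta$ is $p^*\dv(J)-\sum Z_i-Z_\infty$. So the claim amounts to $p^*J\in\cJ((1-\delta)D)$ for small $\delta>0$. On $X^\circ$, this is the local integrability of
$$|J|^2\,|z_1\cdots z_c|^{-2(1-\delta)}\,|\gamma|^{-2\varepsilon(1-\delta)}.$$
On each fibre over $Y\setminus\Gamma$, change variables from $u$ to $z$; the real Jacobian is $|J|^2$. The integral over a relatively compact set is then at most the product of two integrals: that of $|z_1\cdots z_c|^{-2(1-\delta)}$ over a ball in $\mathbb{C}^c$, and that of $|\gamma|^{-2\varepsilon(1-\delta)}$ over a relatively compact set in $Y$. Both are finite.

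On $X\setminus\iota(Y)$, both $D$ and $p^*J$ are pulled back by the smooth projection to $\PP(\cV)$, and every fibre of this projection meets $X^\circ$. So the claim holds along $Z_\infty$ as well.

\emph{Step 2: the inclusion.}
A local section of $\cV^*$ is a vertical vector field on $X^\circ$ which is constant along the fibres. It extends to a vector field on $X$ tangent to $Z_\infty$. Such fields commute with each other and annihilate the functions on $Y$, in particular $\gamma$. Hence their usual right action on rational top forms is $\sO_Y$-linear and takes $\cF'_l(Z_\infty)$ into $\cF'_{l+1}(Z_\infty)$. By Step 1 we obtain a morphism
$$\sigma\colon\omega_Y\otimes S^k\cV^*\longrightarrow p_*\big(\cF'_k(tZ_\infty)\big),\qquad w\otimes\partial\longmapsto(w\wedge\eta)\cdot\partial.$$

\emph{Step 3: the retraction.}
We work on $X^\circ$. Over $Y\setminus\Gamma$, the $Z_i$ are the coordinate hyperplanes of the fibres. There we have the quotient map
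\begin{equation}\label{residue}
\omega_{X^\circ}\Big(*\sum Z_i\Big)\longrightarrow\cH^c_{\iota(Y)}(\omega_{X^\circ})\simeq\iota_+\omega_Y=\bigoplus_j\omega_Y\otimes S^j\cV^*,
\end{equation}
which keeps the Laurent monomials having a pole in every $z_i$. It sends $(w\wedge\eta)\cdot\partial$ to $w\otimes\partial$. It underlies a morphism of mixed Hodge modules, and in our indexing the $l$-th step of the Hodge filtration on the target is the sum over $j\leq l$.

Twist (\ref{residue}) by $\gamma^{-\varepsilon}$, using the cyclic cover given by an $\ell$-th root of $\gamma$. Then apply Saito's direct image for the open embedding $X^\circ\setminus p^{-1}(\Gamma)\hookrightarrow X^\circ$. By functoriality of direct images, we obtain a filtered morphism
$$\gamma^{-\varepsilon}\omega_{X^\circ}(*Z)\longrightarrow\iota_+\big(\gamma^{-\varepsilon}\omega_Y(*\Gamma)\big).$$
Use the formula for the Hodge filtration under a closed embedding, in the normal coordinates $u_1,\dots,u_c$. On the $k$-th step, our morphism gives an $\sO_Y$-linear map
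$$p_*\big(\cF'_k|_{X^\circ}\big)\longrightarrow\bigoplus_{j=0}^k\cF_{k-j}(\varepsilon\Gamma)\otimes S^j\cV^*.$$
The target is torsion free, and over $Y\setminus\Gamma$ the map is induced by (\ref{residue}). So it does not depend on $\gamma$ or on the frame, and it is defined on all of $Y$.

Since $(Y,\varepsilon\Gamma)$ is klt, $\cF_0(\varepsilon\Gamma)=\omega_Y$. Restricting sections to $X^\circ$ and projecting to the summand $j=k$, we get a morphism
$$p_*\big(\cF'_k(tZ_\infty)\big)\longrightarrow\omega_Y\otimes S^k\cV^*.$$
Its composite with $\sigma$ is the identity over $Y\setminus\Gamma$, and hence everywhere.
\end{proof}

\begin{thm}[=Theorem \ref{thm2}]\label{sharp}
Fix $k\geq1$ and $a,b\in\Q$. The ampleness of $\cL-D-aN-b\Delta_N$ implies (\ref{goal}) for all $i>0$, for all choices of $X$, admissible $N$, $D$ and $\cL$, if and only if $a\geq k$ and $b\geq1$. If $a<k$, there are counterexamples in every dimension $n\geq2$.
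\end{thm}

\begin{proof}
If $a\geq k$ and $b\geq1$, the implication follows from Theorem \ref{van}(1), since $N$ and $\Delta_N$ are nef.

Suppose that $a<k$, and let $n\geq2$. Let $Y$ be a curve of genus at least two, and take
$$\cV=\omega_Y^{\oplus(n-1)},\qquad\cB=\omega_Y^{\otimes k},\qquad N=p^*K_Y.$$
By (\ref{adm}), $N$ is admissible. By (\ref{KX}), $\Delta_N=n\zeta$. So (\ref{LD}) gives
$$\cL-D-aN-b\Delta_N\equiv(t-bn)\zeta+p^*\big((k-a)K_Y-\varepsilon\Gamma\big),$$
which is ample for large $t$ and small $\varepsilon$. On the other hand, $\omega_Y\otimes S^k\cV^*\otimes\cB$ is a direct sum of copies of $\omega_Y$, so its $H^1$ is nonzero. By Lemma \ref{summand}, (\ref{goal}) fails for $i=1$.

Suppose now that $b<1$. Let $Y=\PP^2$, with hyperplane class $H$, and choose an integer $e\geq1$ so large that
$$k+e-a-b(e+5)>0.$$
Put $V=H^0(Y,\sO_Y(e))$, and let $M$ be the kernel of the evaluation map $V\otimes\sO_Y\rightarrow\sO_Y(e)$. Take
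$$\cV=M(1),\qquad\cB=\sO_Y(k+e),\qquad N=p^*H.$$
The bundle $\cV$ is globally generated, because the relations among the monomials of degree $e$ are generated by linear ones. Its rank is $c=\dim V-1$ and its degree is $c-e$. The bundle $\cV^*(1)=M^*$ is a quotient of a trivial bundle, so $N$ is admissible by (\ref{adm}). Here $n=c+2$, and (\ref{KX}) gives
$$\Delta_N=(c+1)\zeta+(e+5)p^*H.$$
Therefore
$$\cL-D-aN-b\Delta_N\equiv\big(t-b(c+1)\big)\zeta+p^*\big((k+e-a-b(e+5))H-\varepsilon\Gamma\big),$$
which is ample for large $t$ and small $\varepsilon$.

Take the $k$-th symmetric power of $0\rightarrow\sO_Y(-e)\rightarrow V^*\otimes\sO_Y\rightarrow M^*\rightarrow0$ and tensor it with $\omega_Y(e)$. This gives the exact sequence
$$0\rightarrow S^{k-1}V^*\otimes\omega_Y\rightarrow S^kV^*\otimes\omega_Y(e)\rightarrow\omega_Y\otimes S^k\cV^*\otimes\cB\rightarrow0.$$
The middle term has no higher cohomology. Hence
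$$H^1\big(Y,\omega_Y\otimes S^k\cV^*\otimes\cB\big)\simeq S^{k-1}V^*\otimes H^2(Y,\omega_Y)\neq0.$$
By Lemma \ref{summand}, (\ref{goal}) again fails for $i=1$.
\end{proof}

\begin{rem}
In these examples $Z$ is the sum of $p^*\Gamma$ and a $p$-ample divisor which does not depend on $\Gamma$. We are free to enlarge $\Gamma$ before choosing $\varepsilon$, so we can make $Z$ ample. Thus the coefficients in Theorem \ref{thm1} remain optimal for $\Q$-divisors with ample support.
\end{rem}

\begin{thebibliography}{DMB25}
\bibitem[Che20]{Che20} B. Chen, \emph{Vanishing for Hodge ideals of $\mathbb{Q}$-divisors}, arXiv:2004.05536.
\bibitem[DMB25]{DMB25} D. Davis and L. Mason-Brown, \emph{Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}, arXiv:2503.14794.
\bibitem[DV23]{DV23} D. Davis and K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.
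\bibitem[DY25]{DY25} D. Davis and R. Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.
\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.
\bibitem[Dut20]{Dut20} Y. Dutta, \emph{Vanishing for Hodge ideals on toric varieties}, Math. Nachr. \textbf{293} (2020), no. 1, 79--87.
\bibitem[Fuj87]{Fuj87} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.
\bibitem[Gri69]{Gri69} P. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, Global Analysis, Univ. Tokyo Press, 1969, 185--251.
\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol. \textbf{49}, Springer-Verlag, Berlin, 2004.
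\bibitem[MP19a]{MP19a} M. Musta\c t\u a and M. Popa, \emph{Hodge ideals}, Memoirs of the AMS \textbf{262} (2019).
\bibitem[MP19b]{MP19b} M. Musta\c t\u a and M. Popa, \emph{Hodge ideals for $\mathbb{Q}$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.
\bibitem[PS13]{PS13} M. Popa and C. Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma \textbf{1} (2013), e1.
\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), no. 2, 221--333.
\bibitem[Vo23]{Vo23} A. D. Vo, \emph{Vanishing theorem for Hodge ideals on smooth hypersurfaces}, arXiv:2301.10596.
\end{thebibliography}
\end{document}
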